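\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\mC}{m_{\mathrm{C}}}
\newcommand{\Hs}{H_{\mathrm{s}}}

\title{On Inhibition of Rayleigh--Taylor Instability by a Horizontal Magnetic Field in a Damped Inviscid MHD Fluid:\\ a Short Proof}
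\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Jiang and Zhao proved that a horizontal magnetic field whose strength $|m|$ exceeds a critical number $\mC$ inhibits the Rayleigh--Taylor (RT) instability of an inhomogeneous, incompressible, inviscid, non-resistive magnetohydrodynamic (MHD) fluid with velocity damping in a two-dimensional periodic slab. We give a short, self-contained proof of their theorem under the same hypotheses. The problem is extended, in Lagrangian coordinates, to a semilinear damped wave equation with no incompressibility constraint. In the linearization of this equation the vertical displacement solves a scalar equation of its own, whose energy is coercive for $|m|>\mC$. A single linear energy inequality then gives existence, uniqueness and decay. It also shows that the highest derivatives of the solution converge exponentially.
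\end{abstract}

\section{Introduction}

A heavy fluid resting on a lighter one tends to overturn under gravity. This is the RT instability, named after Rayleigh \cite{Ray} and Taylor \cite{Tay}. In a perfectly conducting fluid the overturning bends the magnetic lines, and their tension resists it. The linear theory of this competition began with Kruskal--Schwarzschild \cite{KS}; see also Chandrasekhar \cite{Cha}. Wang \cite{W12} showed, for the linearized equations, that in two dimensions a strong enough horizontal field suppresses the instability. For nonlinear results on viscous fluids in a field transversal to the walls, see Wang \cite{W19} and Jiang--Jiang \cite{JJ}.

Nonlinear inhibition by a horizontal field in a slab was first proved by Jiang--Jiang--Zhao \cite{JJZ}, for an inviscid fluid with velocity damping. They later treated a viscous fluid with a slip boundary condition \cite{JJZv}. The proof in \cite{JJZ} combines nonlinear estimates of horizontal derivatives and of the vorticity, a Stokes correction of the displacement, and two energy functionals. Its local solutions are built by a parabolic regularization, two iterations and compactness arguments. We know of no other proof. The aim of this paper is to derive the whole stability theorem of \cite{JJZ}, including the construction of the solution, from one linear estimate. We begin by recalling the problem.

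\subsection{Mathematical formulation for the magnetic RT problem}

Let $\Omega:=(\mathbb{R}/2\pi\mathbb{Z})\times(0,h)$. The density $\rho$, velocity $v$, magnetic field $M$ and pressure $P$ obey
\begin{equation}\label{euler}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\\
\rho(v_t+v\cdot\nabla v+av)+\nabla(P+\lambda|M|^2/2)=\lambda M\cdot\nabla M-\rho g\mathbf{e}_2,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,\qquad v_2|_{\partial\Omega}=0.
\end{cases}
\end{equation}
Here $a$, $\lambda$, $g$ are positive constants and $\mathbf{e}_1,\mathbf{e}_2$ is the standard basis. We fix a density profile with
\begin{equation}\label{profile}
\br\in C^4([0,h]),\qquad \min\br>0,\qquad \br'>0\ \text{ somewhere in }(0,h).
\end{equation}
For a constant $m$, the state $(\rho,v,M,P)=(\br(x_2),0,m\mathbf{e}_1,\bar P(x_2))$ with $\bar P'=-g\br$ is the magnetic RT equilibrium. For constant density and $g=0$, global small solutions of the damped system were studied in \cite{WWX,DYZ} in two dimensions and in \cite{JJZ3} in three.

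\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta(y,t)=y+\eta(y,t)$ be an area-preserving flow map of $v$, and let $u:=v\circ\zeta$. As in \cite{JJZ}, we consider data with $\rho\circ\zeta=\br(y_2)$ and $M\circ\zeta=m\partial_1\zeta$ at $t=0$. These two relations persist in time. Put
\[
q:=(P+\lambda|M|^2/2)\circ\zeta-\bar P(\zeta_2)-\lambda m^2/2,\qquad G_\eta:=\br(y_2+\eta_2)-\br(y_2).
\]
Then \eqref{euler} becomes the \emph{transformed MRT problem}
\begin{equation}\label{MRT}
\begin{cases}
\eta_t=u,\\
\br u_t+\nabla_\A q+a\br u=\lambda m^2\partial_1^2\eta+gG_\eta\mathbf{e}_2,\\
\dv_\A u=0,\\
(\eta,u)|_{t=0}=(\eta^0,u^0),\qquad (\eta_2,u_2)|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\A=(\nabla\zeta)^{-\mathrm T}$, $\nabla_\A:=\A\nabla$, $\dv_\A w:=\nabla_\A\cdot w$, and $\br$ stands for $\br(y_2)$. We normalize $q$ to have mean zero. The data are subject to
\begin{equation}\label{compat}
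\det(I+\nabla\eta^0)=1,\qquad \dv_{\A^0}u^0=0,\qquad\text{where }\A^0:=\A|_{t=0}.
\end{equation}

We shall also need displacements for which $J:=\det\nabla\zeta$ differs from $1$. \emph{From now on $\A$ denotes the cofactor matrix $J(\nabla\zeta)^{-\mathrm T}$.} With the bracket $\{\varphi,\psi\}:=\partial_1\varphi\,\partial_2\psi-\partial_2\varphi\,\partial_1\psi$, we have
\[
J=\{\zeta_1,\zeta_2\},\qquad \dv_\A w=\{w_1,\zeta_2\}+\{\zeta_1,w_2\},\qquad \curl_\A w:=\{w_1,\zeta_1\}+\{w_2,\zeta_2\}.
\]
For $\eta=0$ the last operator is $\curl w=\partial_1w_2-\partial_2w_1$. Since $J_t=\dv_\A u$, every solution of \eqref{MRT}--\eqref{compat} has $J\equiv1$ under either meaning of $\A$. So this convention does not change the problem.

\subsection{Notations}

\begin{enumerate}
\item[(1)] Basic notations. We write $\int:=\int_\Omega\dd y$. The mean of $f$ in $y_1$ is $\langle f\rangle$, and $f^\sharp:=f-\langle f\rangle$. The letters $c$, $C$, $c_i$ denote positive constants depending only on $a,g,\lambda,m,\br,h$; the $c_i$ are fixed. $A\lesssim B$ means $A\leqslant CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.

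\item[(2)] Spaces and norms. $H^j:=H^j(\Omega)$ has the norm $\|\cdot\|_j$, and
\begin{gather*}
\underline H^j:=\{f\in H^j\mid{\textstyle\int} f=0\},\qquad
\Hs^j:=\{w\in H^j(\Omega;\mathbb{R}^2)\mid w_2|_{\partial\Omega}=0\},\\
H^1_\sigma:=\{w\in\Hs^1\mid\dv w=0\},\qquad
Y^n:=\underline H^{n-1}\times H^{n-1}\times\mathbb{R},\\
X^n:=\{U=(\eta,u)\in\Hs^n\times\Hs^n\mid\partial_1\eta\in H^n\},\\
\|U\|_{X^n}:=\|(\eta,\partial_1\eta,u)\|_n,\qquad |U|_n:=\|(\partial_1\eta,u)\|_n.
\end{gather*}

\item[(3)] Function classes. $H^4_*$ is the set of $\eta\in H^4$ such that $y+\eta$ is a $C^2$-diffeomorphism of the strip $\mathbb{R}\times[0,h]$ and of each of its boundary lines. The solution class of \cite{JJZ}, which we call $\mathfrak S_T$, consists of the triples $(\eta,u,q)$ such that $\eta(t)\in H^4_*$ for all $t$, the pair $(\partial_1\eta,u)$ is bounded and weakly continuous in $H^4$, and
\begin{gather*}
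\eta\in C([0,T];\Hs^4),\quad u\in C([0,T];\Hs^3),\quad u_t\in C([0,T];\Hs^2)\cap L^\infty(0,T;H^3),\\
q\in C([0,T];\underline H^3)\cap L^\infty(0,T;H^4),\quad q_t\in L^\infty(0,T;H^3).
\end{gather*}
For $T=\infty$, read $[0,\infty)$ for $[0,T]$.

\item[(4)] Energy and dissipation functionals. We set $I^0:=\|(\eta^0,\partial_1\eta^0,u^0)\|_4^2$ and
\begin{align*}
\D&:=\|(\partial_1\eta,u)\|_4^2+\|(u_t,\nabla q)\|_3^2,&\E&:=\|\eta\|_4^2+\D,\\
\D_{\mathrm p}&:=\|\partial_1(\partial_1\eta,u)\|_3^2+\|(u,u_t,\nabla q)\|_3^2,&\E_{\mathrm p}&:=\|\partial_1\eta\|_3^2+\D_{\mathrm p}.
\end{align*}

\item[(5)] The squared Alfv\'en speed and the damped wave operator are
\[
\kappa(y_2):=\lambda m^2/\br(y_2),\qquad \Box:=\partial_t^2+a\partial_t-\kappa\partial_1^2.
\]
\end{enumerate}

\subsection{Main results}

The following statement is \cite[Theorem 1.1]{JJZ}, with the additional assertion (4).

\begin{thm}[Stability]\label{main}
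Let $a>0$, let $\br$ satisfy \eqref{profile}, and let
\begin{equation}\label{mc}
|m|>\mC:=\Bigg(\sup_{w\in H^1_\sigma,\ \partial_1w\neq0}\frac{g\int\br'w_2^2}{\lambda\|\partial_1w\|_0^2}\Bigg)^{1/2}.
\end{equation}
There are $\delta,c_1>0$ with the following property. If $(\eta^0,u^0)\in X^4$ satisfies \eqref{compat} and $I^0\leqslant\delta^2$, then \eqref{MRT} has a unique global classical solution $(\eta,u,q)\in\mathfrak S_\infty$. It satisfies $J\equiv1$,
\begin{equation}\label{eta2}
\|\eta_2\|_j\lesssim\|\partial_1\eta\|_{j-1}\quad\text{for }1\leqslant j\leqslant4,
\end{equation}
and the following assertions.
\begin{enumerate}
\item[(1)] There is a functional $\tilde\E\approx\E$, belonging to $W^{1,\infty}(0,\infty)$, such that
\begin{equation}\label{diffineq}
\ddt\tilde\E+\D\leqslant0\quad\text{for a.e. }t>0.
\end{equation}
\item[(2)] For all $t\geqslant0$,
\begin{equation}\label{total}
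\E(t)+\int_0^t\D(\tau)\,\dd\tau\lesssim I^0.
\end{equation}
\item[(3)] There is $\eta_1^\infty\in H^2$, depending only on $y_2$, such that for all $t\geqslant0$,
\begin{gather}
e^{c_1t}\big(\|\eta_2(t)\|_3^2+\E_{\mathrm p}(t)\big)+\int_0^te^{c_1\tau}\D_{\mathrm p}(\tau)\,\dd\tau\lesssim I^0,\label{partial}\\
e^{c_1t}\|\eta_1(t)-\eta_1^\infty\|_2\lesssim\sqrt{I^0}.\label{limit}
\end{gather}
\item[(4)] In fact $(\eta,u)\in C([0,\infty);X^4)$, $q\in C^1([0,\infty);H^4)$, $\eta^\infty:=\eta_1^\infty\mathbf{e}_1\in H^4$, and
\begin{equation}\label{top}
\|\eta(t)-\eta^\infty\|_4^2+\D(t)\lesssim e^{-2c_1t}\D(0).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis $\eta^0\in H^4_*$ of \cite{JJZ} follows from smallness, by Lemma \ref{diffeo}. The last condition in \eqref{profile} plays no role in the proof. If $g\br'\leqslant0$, the argument applies to every $m\neq0$, with $\mC$ replaced by $0$.
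\end{rem}

\begin{rem}
The threshold is sharp: instability for $0<|m|<\mC$ is proved in \cite[Theorem 1.2]{JJZ}. That is a separate result, which we do not revisit.
\end{rem}

We now describe the proof. It has three steps.

First, we regard the acceleration due to pressure and gravity as a single unknown $F=\Box\eta$, and determine it from a first-order div--curl system. The divergence is prescribed so that $\Box J=0$, which propagates incompressibility. The map $(\eta,u)\mapsto F$ loses no derivatives and is defined on a whole ball of $X^4$. Thus \eqref{MRT} becomes a semilinear wave equation on a linear space.

Second, we estimate the linearization $\Box\eta=L\eta_2$ of this equation. Here there is an apparent obstacle: we have given up incompressibility, while \eqref{mc} concerns only divergence-free fields. The main observation is that, whether or not $\dv\eta=0$, the vertical displacement satisfies the closed equation
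\begin{equation}\label{closed}
\dv\big(\br\nabla(\partial_t^2+a\partial_t)\eta_2\big)=\partial_1^2\big(\lambda m^2\Delta\eta_2+g\br'\eta_2\big).
\end{equation}
The energy of \eqref{closed} is coercive, by \eqref{mc} applied to the field with stream function $\eta_2$. Once $\eta_2$ is controlled, the derivatives of $\eta$ solve a triangular system of damped wave equations.

Third, the nonlinear remainder is $O(\|U\|_{X^4}|U|_4)$ in $H^4$, so the linear estimate absorbs it. The same linear estimate gives local solutions by the contraction principle.

Several ingredients are borrowed. That the pressure loses no derivatives in Lagrangian coordinates goes back to Ebin--Marsden \cite{EM}; see also \cite{BB}, and \cite{Mar} for variable density. The closest precedent for the first step is the wave--Hodge formulation of Giardi \cite{Gia}, which builds on Zhang \cite{Zha}. In the local theory of ideal MHD with constant density in $\mathbb{R}^n$, Giardi solves a div--curl system by a Neumann series, iterates without the volume constraint, and recovers the constraint from a wave equation for $\log J$. Our first step is the version of this scheme with walls, gravity, damping and a variable Alfv\'en speed. For divergence-free fields, \eqref{closed} is the classical equation behind the normal-mode analysis in \cite[Chapter X]{Cha} and \cite[Section 4]{JJZ}. The multiplier in Lemma \ref{osc} is the usual one for damped waves, and vertical derivatives are also traded for horizontal ones in the curl estimates of \cite{JJZ}. What we add is that \eqref{closed} survives the removal of the constraint, so that no nonlinear energy estimate is needed.

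Assertion (4) also gives \cite[Corollary 1.1]{JJZ} at once.

\begin{cor}\label{sym}
In Theorem \ref{main}, suppose that $(\eta_1^0,u_1^0)$ is odd and $(\eta_2^0,u_2^0)$ is even in $y_1$. Then the solution keeps these parities, and
\[
e^{c_1t}\E(t)+\int_0^te^{c_1\tau}\D(\tau)\,\dd\tau\lesssim I^0.
\]
\end{cor}

Theorem \ref{main} and Corollary \ref{sym} are proved in Sections \ref{sec:main} and \ref{sec:cor}. Section \ref{sec:local} contains the contraction argument. Appendix \ref{app} collects the standard tools that we use. No lemma of \cite{JJZ} or \cite{Gia} is needed.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Throughout, $n\in\{3,4\}$, $U=(\eta,u)$ and $b:=\partial_1\eta$. The solution lives at the level $n=4$. The level $n=3$ serves only for uniqueness and for the regularity of $q_t$.

\subsection{Preliminary estimates}

For $U\in X^n$ and $w\in\Hs^n$, define
\begin{align}
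\T_\eta w&:=\Big(\dv_\A w,\ \curl_\A(\br w),\ \int\br w\cdot\partial_1\zeta\Big),\label{defT}\\
R(U)&:=\big(R_1(U),\ g\br'\partial_1\eta_2,\ 0\big),\label{defR}\\
R_1(U)&:=2\{b_1,\kappa b_2\}-2\{u_1,u_2\}-\kappa'\partial_1\big((1+b_1)b_2\big).\nonumber
\end{align}
For periodic $\varphi,\psi$, the bracket $\{\varphi,\psi\}=\partial_2(\psi\partial_1\varphi)-\partial_1(\psi\partial_2\varphi)$ has integral zero if $\psi|_{\partial\Omega}=0$. Since $w_2,\eta_2,b_2,u_2$ vanish on $\partial\Omega$ and $H^{n-1}$ is an algebra, both $\T_\eta w$ and $R(U)$ belong to $Y^n$.

By Lemma \ref{hodge}, $\T_0:\Hs^{j+1}\to Y^{j+1}$ is an isomorphism for $0\leqslant j\leqslant3$. Keeping only the linear terms of $R$, we define, for a scalar function $\varphi$,
\begin{equation}\label{defL}
L\varphi:=\T_0^{-1}\big(-\kappa'\partial_1^2\varphi,\ g\br'\partial_1\varphi,\ 0\big).
\end{equation}
The operator $L$ commutes with translations in $y_1$, hence with $\partial_1$ and with Fourier projections in $y_1$. By \eqref{wirt},
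\begin{equation}\label{Lest}
\|L\varphi\|_{j+1}\lesssim\|\partial_1^2\varphi\|_j\quad\text{for }0\leqslant j\leqslant3.
\end{equation}

\begin{lem}\label{force}
There is $r\in(0,1]$ such that, for $U$ in the ball $B^n:=\{\|U\|_{X^n}<r\}$, we have $|\nabla\eta|\leqslant1/2$ and $\T_\eta:\Hs^n\to Y^n$ is invertible. The maps
\[
F(U):=\T_\eta^{-1}R(U),\qquad N(U):=F(U)-L\eta_2
\]
are $C^1$ from $B^n$ to $\Hs^n$ with bounded derivatives, and
\begin{equation}\label{Fest}
\|F(U)\|_n\lesssim|U|_n,\qquad\|N(U)\|_n\lesssim\|U\|_{X^n}|U|_n.
\end{equation}
\end{lem}

\begin{proof}
The bound on $\nabla\eta$ follows from $H^2\subset L^\infty$. The expression $(\T_\eta-\T_0)w$ is bilinear in $(\eta,w)$, and $R(U)-\T_0L\eta_2$ is a quadratic form in $(b,u)$. By \eqref{prod},
\[
\|(\T_\eta-\T_0)w\|_{Y^n}\lesssim\|\eta\|_n\|w\|_n,\qquad\|R(U)-\T_0L\eta_2\|_{Y^n}\lesssim|U|_n^2.
\]
For small $r$, the Neumann series shows that $\T_\eta^{-1}$ exists, is $C^1$ in $\eta$, and is bounded together with its derivative. As $R$ is a continuous polynomial with $\|R(U)\|_{Y^n}\lesssim|U|_n$ on $B^n$, the claims about $F$ follow. Those about $N$ follow from \eqref{Lest} and
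\[
\T_0N(U)=\big(R(U)-\T_0L\eta_2\big)-(\T_\eta-\T_0)F(U).\qedhere
\]
\end{proof}

Note that $B^4\subset B^3$, and that the two definitions of $F$ agree on $B^4$.

\subsection{Reduction to a semilinear wave equation}

By an \emph{$X^n$-solution} on a time interval $I$ we mean a function $U\in C(I;B^n)$ that satisfies, in the sense of distributions,
\begin{equation}\label{SW}
\eta_t=u,\qquad\Box\eta=F(U)=L\eta_2+N(U).
\end{equation}
No condition on $J$ is imposed.

\begin{lem}\label{equiv}
Let the initial data satisfy \eqref{compat}, and let $0<T\leqslant\infty$.
\begin{enumerate}
\item[(1)] If $(\eta,u,q)\in\mathfrak S_T$ solves \eqref{MRT}, then $U$ is an $X^3$-solution on every interval on which it stays in $B^3$.
\item[(2)] If $U$ is an $X^4$-solution on $[0,T]$, then $J\equiv1$ and there is $q\in C^1([0,T];\underline H^4)$ such that $(\eta,u,q)\in\mathfrak S_T$ is a classical solution of \eqref{MRT}. Moreover, \eqref{eta2} holds and
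\begin{equation}\label{Dequiv}
\D\approx|U|_4^2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\eta\in C_tH^4\cap C^1_tH^3\cap C^2_tH^2$, which justifies the computations below, and $G_\eta$ is defined by Lemma \ref{diffeo}. Put $w:=\Box\eta$. Differentiating $J=\{\zeta_1,\zeta_2\}$ gives
\[
J_t=\dv_\A u,\qquad J_{tt}=\dv_\A u_t+2\{u_1,u_2\},\qquad\partial_1^2J=\dv_\A\partial_1b+2\{b_1,b_2\}.
\]
By the product rule,
\begin{align*}
\dv_\A(\kappa\partial_1b)&=\kappa\dv_\A\partial_1b+\kappa'\big((1+b_1)\partial_1b_2-b_2\partial_1b_1\big),\\
\{b_1,\kappa b_2\}&=\kappa\{b_1,b_2\}+\kappa'b_2\partial_1b_1.
\end{align*}
These identities combine to
\begin{equation}\label{boxJ}
\Box J=\dv_\A w-R_1(U).
\end{equation}

Next let $Z:=(\nabla\zeta)^{\mathrm T}(gG_\eta\mathbf{e}_2-\br w)$. When $J=1$, the momentum equation in \eqref{MRT} says exactly that $\nabla q=Z$. For any field $W$ we have $\curl((\nabla\zeta)^{\mathrm T}W)=\curl_\A W$. Also $\{G_\eta,\zeta_2\}=\br'\partial_1\eta_2$, and $G_\eta\partial_1\eta_2=\partial_1\int_0^{\eta_2}(\br(y_2+s)-\br(y_2))\,\dd s$. Hence
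\begin{equation}\label{curlZ}
\curl Z=g\br'\partial_1\eta_2-\curl_\A(\br w),\qquad\int Z_1=-\int\br w\cdot\partial_1\zeta.
\end{equation}
By \eqref{boxJ}, \eqref{curlZ} and Lemma \ref{tools}(3),
\begin{equation}\label{iff}
\T_\eta w=R(U)\quad\Longleftrightarrow\quad\Box J=0\ \text{ and }Z\text{ is the gradient of a function on }\Omega.
\end{equation}

(1) Here $U\in C([0,T];X^3)$, $J\equiv1$, $Z=\nabla q$, and $w(t)\in\Hs^3$ for a.e. $t$. So \eqref{iff} and Lemma \ref{force} give $w=F(U)$.

(2) Here $w=F(U)$, so $u_t=\kappa\partial_1b-au+F(U)$ is continuous in $\Hs^3$. By \eqref{Fest},
\begin{equation}\label{Ut}
U\in C^1([0,T];X^3),\qquad\|U_t\|_{X^3}\lesssim|U|_4.
\end{equation}
By \eqref{iff} we have $\Box J=0$, so $\int(J_t^2+\kappa|\partial_1J|^2)$ is nonincreasing. It vanishes at $t=0$ by \eqref{compat}. Therefore $\dv_\A u=J_t=0$ and $J\equiv1$. The last identity reads
\[
\partial_2\eta_2=-b_1-b_1\partial_2\eta_2+b_2\partial_2\eta_1.
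\]
Thus $\|\nabla\eta_2\|_{j-1}\lesssim\|b\|_{j-1}$ for $1\leqslant j\leqslant4$, by \eqref{prod}. Since $\eta_2|_{\partial\Omega}=0$, Poincar\'e's inequality gives \eqref{eta2}.

By \eqref{iff} again, $Z=\nabla q$ for a unique $q$ of mean zero, and $(\eta,u,q)$ solves \eqref{MRT}. We have
\[
G_\eta=\eta_2\int_0^1\br'(y_2+s\eta_2)\,\dd s,\qquad\partial_tG_\eta=\br'(\zeta_2)u_2.
\]
So Lemma \ref{tools}(2), Lemma \ref{force} and \eqref{Ut} show that $\nabla\zeta$, $G_\eta$ and $F(U)$ all belong to $C^1([0,T];H^3)$. Hence so does $Z$, and
\[
\|(\nabla q,\nabla q_t)\|_3\lesssim\|\eta_2\|_3+\|F(U)\|_3+\|U_t\|_{X^3}\lesssim|U|_4.
\]
Together with \eqref{Ut}, this proves \eqref{Dequiv} and all the bounds required in $\mathfrak S_T$. Finally, $\eta(t)\in H^4_*$ by Lemma \ref{diffeo}, and the solution is classical since $H^2\subset C^0(\overline\Omega)$.
\end{proof}

\subsection{Linear energy inequality}

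We now study the linear problem
\begin{equation}\label{lin}
\eta_t=u,\qquad\Box\eta=L\eta_2+f.
\end{equation}
We use two pairs of symmetric bilinear forms:
\begin{align*}
\M_0(\varphi,\chi)&:=\int\varphi\cdot\chi,&\K_0(\varphi,\chi)&:=\int\kappa\,\partial_1\varphi\cdot\partial_1\chi,\\
\M_1(\varphi,\chi)&:=\int\br\,\nabla\varphi\cdot\nabla\chi,&\K_1(\varphi,\chi)&:=\int\big(\lambda m^2\nabla\partial_1\varphi\cdot\nabla\partial_1\chi-g\br'\partial_1\varphi\,\partial_1\chi\big).
\end{align*}
We abbreviate $\M_i(\chi):=\M_i(\chi,\chi)$, and likewise for $\K_i$. Let $\Pi_k$ be the projection onto the Fourier modes in $y_1$ of frequency at most $k$ in absolute value. Set $V_0:=\Pi_kL^2$ and $V_1:=\Pi_k(H^2\cap H^1_0)$. The truncation only serves to justify the computations, and \emph{no constant depends on $k$}.

The next lemma is the weak form of \eqref{closed}. It is the only place where the threshold $\mC$ enters.

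\begin{lem}\label{key}
For $\varphi,\chi\in V_1$,
\begin{equation}\label{keyid}
\M_1\big(\kappa\partial_1^2\varphi+(L\varphi)_2,\ \chi\big)=-\K_1(\varphi,\chi).
\end{equation}
Moreover, $\K_i(\chi)\approx\M_i(\partial_1\chi)$ for $\chi\in V_i$ and $i=0,1$.
\end{lem}

\begin{proof}
Every field $w\in H^2$ satisfies $\dv(\br\nabla w_2)=\partial_1\curl(\br w)+\partial_2(\br\dv w)$. For $w=L\varphi$, the definition \eqref{defL} turns this into
\[
\dv\big(\br\nabla(L\varphi)_2\big)=g\br'\partial_1^2\varphi-\partial_2(\br\kappa'\partial_1^2\varphi).
\]
On the other hand, since $\br\kappa=\lambda m^2$,
\[
\dv\big(\br\nabla(\kappa\partial_1^2\varphi)\big)=\lambda m^2\Delta\partial_1^2\varphi+\partial_2(\br\kappa'\partial_1^2\varphi).
\]
The terms containing $\kappa'$ cancel in the sum. Multiplying the sum by $\chi$ and integrating by parts, we get \eqref{keyid}.

For $\chi\in V_1$, the field $(-\partial_2\chi,\partial_1\chi)$ belongs to $H^1_\sigma$. So \eqref{mc} gives
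\[
\K_1(\chi)\geqslant\lambda(m^2-\mC^2)\|\nabla\partial_1\chi\|_0^2.
\]
The upper bound for $\K_1$ follows from \eqref{wirt}. The case $i=0$ holds because $\kappa\approx1$.
\end{proof}

\begin{lem}\label{osc}
There is $\varepsilon>0$ such that the following holds for $i=0,1$. Suppose that $z\in C^2([0,T];V_i)$ and $p\in C([0,T];V_i)$ satisfy
\begin{equation}\label{weak}
\M_i(z_{tt}+az_t-p,\chi)+\K_i(z,\chi)=0\quad\text{for all }\chi\in V_i.
\end{equation}
Then $e_i(z):=\M_i(z_t)+\K_i(z)+2\varepsilon\M_i(z_t,z^\sharp)$ satisfies $e_i(z)\approx\M_i(z_t)+\M_i(\partial_1z)$, and
\[
\ddt e_i(z)+c\,e_i(z)\lesssim\M_i(p),\qquad\Big|\ddt e_i(z)\Big|\lesssim e_i(z)+\M_i(p).
\]
\end{lem}

\begin{proof}
We drop the index $i$. Distinct Fourier modes are orthogonal for $\M$. Hence $\M(z_t,z_t^\sharp)=\M(z_t^\sharp)\leqslant\M(z_t)$ and $\M(z^\sharp)\leqslant\M(\partial_1z)\approx\K(z)$. This gives the equivalence for small $\varepsilon$. Take $\chi=z_t+\varepsilon z^\sharp$ in \eqref{weak}. Since $\K(z,z^\sharp)=\K(z)$, we obtain
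\[
\frac12\ddt e(z)=-a\M(z_t)+\varepsilon\M(z_t^\sharp)-\varepsilon\K(z)-\varepsilon a\M(z_t,z^\sharp)+\M(p,z_t+\varepsilon z^\sharp).
\]
We have $\varepsilon a|\M(z_t,z^\sharp)|\leqslant\frac a4\M(z_t)+C\varepsilon^2\K(z)$. So for small $\varepsilon$ the first four terms on the right add up to at most $-\frac a2\M(z_t)-\frac\varepsilon2\K(z)$. Both estimates now follow from Young's inequality.
\end{proof}

\begin{pro}\label{linear}
There is a continuous quadratic form $\HH_n$ on $X^n$, with $\HH_n(U)\approx|U|_n^2$, that has the following property. If $U\in C([0,T];X^n)$ solves \eqref{lin} with $f\in C([0,T];\Hs^n)$ and $T<\infty$, then $\HH_n(U(t))$ is Lipschitz in $t$ and, for a.e. $t$,
\begin{equation}\label{linineq}
\ddt\HH_n(U)+c\,\HH_n(U)\lesssim\|f\|_n^2,\qquad\Big|\ddt\HH_n(U)\Big|\lesssim\HH_n(U)+\|f\|_n^2.
\end{equation}
\end{pro}

\begin{proof}
Assume first that $U=\Pi_kU$ and $f=\Pi_kf$. Then $\partial_1^l\eta\in C^2([0,T];\Hs^n)$ for every $l$. Define
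\[
\G_{-1}:=e_1(\partial_1^{n-1}\eta_2),\qquad\G_j:=\sum_{|\alpha|\leqslant n,\ \alpha_2=j}e_0(\partial^\alpha\eta)\quad\text{for }0\leqslant j\leqslant n.
\]
With $u$ in place of $\eta_t$, these are continuous quadratic forms on $X^n$. By Lemma \ref{osc},
\[
\|\partial_1^{n+1}\eta_2\|_0^2\lesssim\G_{-1}\lesssim|U|_n^2,\qquad\G_0+\dots+\G_n\approx|U|_n^2.
\]
We claim that
\begin{equation}\label{triang}
\ddt\G_j+c\,\G_j\lesssim\|f\|_n^2+\sum_{-1\leqslant i<j}\G_i\quad\text{for }-1\leqslant j\leqslant n.
\end{equation}

Apply $\partial_1^{n-1}$ to the second component of \eqref{lin}. By \eqref{keyid}, the function $z=\partial_1^{n-1}\eta_2$ satisfies \eqref{weak} with $i=1$ and $p=\partial_1^{n-1}f_2$. As $\M_1(p)\lesssim\|f\|_n^2$, this proves \eqref{triang} for $j=-1$.

For $|\alpha|\leqslant n$, the function $z=\partial^\alpha\eta$ satisfies \eqref{weak} with $i=0$ and $p=\partial^\alpha f+p^\alpha$, where
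\[
p^\alpha:=\partial^\alpha L\eta_2+\big(\partial^\alpha(\kappa\partial_1^2\eta)-\kappa\partial^\alpha\partial_1^2\eta\big).
\]
If $\alpha_2=0$, the commutator vanishes. With $l:=\max\{\alpha_1-1,0\}$, \eqref{Lest} and \eqref{wirt} give
\[
\|p^\alpha\|_0^2\leqslant\|L\partial_1^l\eta_2\|_1^2\lesssim\|\partial_1^{l+2}\eta_2\|_0^2\leqslant\|\partial_1^{n+1}\eta_2\|_0^2\lesssim\G_{-1}.
\]
If $\alpha_2=j\geqslant1$, then \eqref{Lest} and the Leibniz rule give
\[
\|p^\alpha\|_0^2\lesssim\|\partial_1^{\alpha_1+2}\eta\|_{j-1}^2\lesssim\G_0+\dots+\G_{j-1}.
\]
Indeed, each derivative in the middle norm has the form $\partial_1\partial^\beta\eta$ with $|\beta|\leqslant|\alpha|$ and $\beta_2<j$. By Lemma \ref{osc}, this proves \eqref{triang}.

Now set $\HH_n:=\sum_{j=-1}^n\theta^{j+1}\G_j$ with $0<\theta\leqslant1$. Summing \eqref{triang}, we find
\[
\ddt\HH_n+c\,\HH_n\leqslant C\|f\|_n^2+C\theta\,\HH_n,
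\]
with $c$ and $C$ independent of $\theta$. Fixing $\theta$ small gives the first inequality in \eqref{linineq}. The second follows from the last estimate of Lemma \ref{osc} and the same bounds on $p$.

In general, $\Pi_kU$ solves \eqref{lin} with forcing $\Pi_kf$. The $\Pi_k$ have norm one on $X^n$ and on $H^n$, and converge strongly to the identity. So the equivalence $\HH_n(U)\approx|U|_n^2$ extends to all of $X^n$. We integrate \eqref{linineq} for $\Pi_kU$ over an arbitrary interval $[s,t]$ and let $k\to\infty$. By dominated convergence, the integrated inequalities hold for $U$. They give the Lipschitz continuity and \eqref{linineq}.
\end{proof}

\subsection{\emph{A priori} stability estimate}

Let $U$ be an $X^4$-solution on $[0,T]$ with $\sup_t\|U\|_{X^4}\leqslant\delta_1$, and write $\HH(t):=\HH_4(U(t))$. We apply Proposition \ref{linear} with $f=N(U)$. By \eqref{Fest}, $\|f\|_4^2\lesssim\delta_1^2\HH$. Hence we can fix $\delta_1>0$ and $c_1>0$ such that
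\begin{equation}\label{Hdecay}
\HH'+2c_1\HH\leqslant0,\qquad|\HH'|\lesssim\HH\quad\text{for a.e. }t.
\end{equation}
For $0\leqslant s\leqslant t\leqslant T$, it follows that
\begin{equation}\label{decay}
|U(t)|_4\lesssim e^{-c_1(t-s)}|U(s)|_4,\qquad\|\eta(t)-\eta(s)\|_4\leqslant\int_s^t\|u\|_4\,\dd\tau\lesssim|U(s)|_4.
\end{equation}
In particular, there is $c_2\geqslant1$, independent of $T$, such that
\begin{equation}\label{apriori}
\sup_{0\leqslant t\leqslant T}\|U(t)\|_{X^4}\leqslant c_2\|U(0)\|_{X^4}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We need the following local result, which is proved in Section \ref{sec:local}.

\begin{pro}\label{local}
There are $\delta_2,T_0>0$ and $c_3\geqslant1$ such that every $U^0\in X^4$ with $\|U^0\|_{X^4}\leqslant\delta_2$ is the initial value of an $X^4$-solution on $[0,T_0]$ with $\sup_t\|U\|_{X^4}\leqslant c_3\|U^0\|_{X^4}$. Two $X^3$-solutions on an interval $[t_0,t_1]$ that agree at $t_0$ coincide.
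\end{pro}

\emph{Existence.} Choose $\delta$ with $c_2\delta\leqslant\delta_2$ and $c_2c_3\delta\leqslant\delta_1$. Suppose that an $X^4$-solution with data $(\eta^0,u^0)$ exists on $[0,lT_0]$ and has norm at most $c_2\delta$ there. This is true for $l=0$. Proposition \ref{local} extends it to $[0,(l+1)T_0]$ with norm at most $c_2c_3\delta\leqslant\delta_1$, and \eqref{apriori} restores the bound $c_2\delta$. By induction we get a global $X^4$-solution $U$ satisfying \eqref{Hdecay}--\eqref{apriori}. Lemma \ref{equiv}(2) turns it into a classical solution of \eqref{MRT} in $\mathfrak S_\infty$, with $J\equiv1$, the estimate \eqref{eta2} and the time regularity stated in (4).

\emph{Uniqueness.} Let $(\hat U,\hat q)\in\mathfrak S_\infty$ be another solution with the same data. Suppose that $t_*:=\sup\{t\mid\hat U=U\text{ on }[0,t]\}$ is finite. Since $\hat U$ is continuous in $X^3$, we have $\hat U(t_*)=U(t_*)$, and $\hat U$ stays in $B^3$ on some interval $[t_*,t_*+\tau]$. By Lemma \ref{equiv}(1) and Proposition \ref{local}, $\hat U=U$ there, which is a contradiction. So $\hat U=U$, and the momentum equation gives $\hat q=q$.

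\emph{Decay.} By \eqref{decay}, $\eta(t)$ converges in $H^4$ to some $\eta^\infty$, and
\begin{equation}\label{tail}
\|\eta(t)-\eta^\infty\|_4\lesssim|U(t)|_4\lesssim e^{-c_1t}|U(0)|_4.
\end{equation}
Since $\partial_1\eta(t)\to0$, the limit depends only on $y_2$, and $\eta_2^\infty=0$ by \eqref{eta2}. Now \eqref{tail} and \eqref{Dequiv} give \eqref{top}. We also have
\[
\|\eta(t)\|_4^2+\D(0)\lesssim I^0,\qquad\|\eta_2\|_3^2+\E_{\mathrm p}+\D_{\mathrm p}\lesssim\D.
\]
So \eqref{top} implies \eqref{total}, \eqref{partial} and \eqref{limit}.

\emph{The energy inequality.} By \eqref{Dequiv}, there is $c_4$ with $\D\leqslant2c_1c_4\HH$. Put
\[
\tilde\E:=c_4\HH+\|\eta^\infty\|_4^2.
\]
The last term is constant in time. So \eqref{Hdecay} gives $\tilde\E\in W^{1,\infty}(0,\infty)$ and \eqref{diffineq}. By the first inequality in \eqref{tail}, $\tilde\E\approx|U|_4^2+\|\eta\|_4^2\approx\E$. This proves Theorem \ref{main}.\qed

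\begin{rem}
For a functional that is explicit in $U(t)$, replace $\eta^\infty$ by $\langle u+a\eta\rangle$ in $\tilde\E$ and enlarge $c_4$. Indeed, averaging $\T_\eta F=R$ in $y_1$ gives $\T_{\langle\eta\rangle}\langle F\rangle=\langle R\rangle-\langle(\T_\eta-\T_{\langle\eta\rangle})F\rangle$. The linear part of $R$ has mean zero in $y_1$, and $\|\eta^\sharp\|_4\leqslant|U|_4$. Hence $\partial_t\langle u+a\eta\rangle=\langle F\rangle$ is $O(|U|_4^2)$ in $H^4$, and the new term is absorbed by \eqref{Hdecay}.
\end{rem}

\section{Proof of Corollary \ref{sym}}\label{sec:cor}

Let $S:=\mathrm{diag}(-1,1)$. The substitution $(\eta,u,q)(y,t)\mapsto(S\eta,Su,q)(Sy,t)$ replaces $\A(y,t)$ by $S\A(Sy,t)S$. It therefore preserves \eqref{MRT} and the class $\mathfrak S_\infty$. It fixes the data by assumption, so it fixes the solution by uniqueness. Thus $\eta_1^\infty$ is both odd in $y_1$ and independent of $y_1$, and so it vanishes. Now \eqref{top} gives $\E(t)\lesssim e^{-2c_1t}I^0$, and the corollary follows.\qed

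\section{Local well-posedness}\label{sec:local}

Here we prove Proposition \ref{local}. Let $T\leqslant1$, $U^0\in X^n$ and $f\in C([0,T];\Hs^n)$. By Proposition \ref{linear} and $\eta_t=u$, every solution $U\in C([0,T];X^n)$ of \eqref{lin} with $U(0)=U^0$ satisfies
\begin{equation}\label{linbound}
\sup_{0\leqslant t\leqslant T}\|U\|_{X^n}\leqslant c_5\big(\|U^0\|_{X^n}+\|f\|_{L^2(0,T;H^n)}\big)
\end{equation}
for some $c_5\geqslant1$. Such a solution exists. Indeed, on $\Pi_kX^n$ the problem \eqref{lin} is a linear ordinary differential equation with a bounded generator, so it has a solution with data $(\Pi_kU^0,\Pi_kf)$. By \eqref{linbound}, these solutions form a Cauchy sequence in $C([0,T];X^n)$. The limit solves \eqref{lin}, and it is unique by \eqref{linbound}.

By Lemma \ref{force}, $N(0)=0$ and $N:B^n\to\Hs^n$ has a Lipschitz constant $\ell$, which we take to be the same for $n=3,4$. Set $c_3:=2c_5$, and choose $T_0\leqslant1$ and $\delta_2$ with
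\[
c_5\ell\sqrt{T_0}\leqslant1/2,\qquad c_3\delta_2<r.
\]
Consider the closed ball of radius $c_3\|U^0\|_{X^4}$ about the origin of $C([0,T_0];X^4)$. Send each $V$ in this ball to the solution of \eqref{lin} with initial value $U^0$ and $f=N(V)$. By \eqref{linbound}, this map takes the ball into itself and has Lipschitz constant at most $1/2$. Its fixed point is the required $X^4$-solution.

If two $X^3$-solutions $U$ and $\hat U$ agree at $t_0$, their difference solves \eqref{lin} with zero data and $f=N(U)-N(\hat U)$. On $[t_0,\min\{t_0+T_0,t_1\}]$, \eqref{linbound} gives $\sup\|U-\hat U\|_{X^3}\leqslant\frac12\sup\|U-\hat U\|_{X^3}$. So the solutions agree there, and finitely many such steps cover $[t_0,t_1]$.\qed

\appendix
\section{Analytic tools}\label{app}

\begin{lem}\label{tools}
The following standard facts hold on $\Omega$.
\begin{enumerate}
\item[(1)] $H^2$ embeds in $C^0(\overline\Omega)$, and
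\begin{gather}
\|\varphi\psi\|_j\lesssim\|\varphi\|_l\|\psi\|_j\quad\text{for }l\geqslant2,\ 0\leqslant j\leqslant l,\label{prod}\\
\|\varphi^\sharp\|_j\leqslant\|\partial_1\varphi\|_j\leqslant\|\partial_1^2\varphi\|_j.\label{wirt}
\end{gather}
\item[(2)] If $\Phi\in C^3([0,h])$, then $\varphi\mapsto\Phi(\varphi)$ maps $\{\varphi\in H^3\mid0\leqslant\varphi\leqslant h\}$ continuously into $H^3$, and it maps bounded sets to bounded sets.
\item[(3)] A field $Z\in H^j$, $j\geqslant1$, equals $\nabla q$ for some $q\in\underline H^{j+1}$ if and only if $\curl Z=0$ and $\int Z_1=0$. In that case $\|q\|_{j+1}\lesssim\|Z\|_j$.
\item[(4)] Let $\beta\in C^4([0,h])$ be positive, $0\leqslant j\leqslant3$ and $d\in H^j$. The equation $\dv(\beta(y_2)\nabla p)=d$ has a solution $p\in H^{j+2}$ with $p|_{\partial\Omega}=0$. If $\int d=0$, it also has a solution $p\in H^{j+2}$ with $\partial_2p|_{\partial\Omega}=0$.
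\end{enumerate}
\end{lem}

\begin{proof}
The inequality \eqref{wirt} follows from Parseval's identity in $y_1$. The rest of (1), and (2), follow from the Leibniz and chain rules and the Sobolev embeddings $H^2\subset C^0(\overline\Omega)$ and $H^1\subset L^4$; see \cite{AF}. In (3), a curl-free field has a potential on $\mathbb{R}\times(0,h)$. Its increment over one period is the constant $h^{-1}\int Z_1$, and the estimate is Poincar\'e's inequality. Item (4) is the Lax--Milgram lemma together with elliptic regularity up to a smooth boundary; see \cite[Chapter 2]{Gri}.
\end{proof}

\begin{lem}[The flat div--curl system]\label{hodge}
For $0\leqslant j\leqslant3$, the operator
\[
\T_0w=\Big(\dv w,\ \curl(\br w),\ \int\br w_1\Big)
\]
is an isomorphism from $\Hs^{j+1}$ onto $Y^{j+1}$.
\end{lem}

\begin{proof}
The operator is bounded, so it suffices to show that it is bijective. If $\T_0w=0$, then $\br w=\nabla p$ by Lemma \ref{tools}(3), and $\int\br|w|^2=\int w\cdot\nabla p=0$.

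Given $(d,\omega,\mu)\in Y^{j+1}$, take $\psi\in H^{j+2}$ with $\Delta\psi=\omega$ and $\psi|_{\partial\Omega}=0$. The field $z:=(\mu/(2\pi h)-\partial_2\psi,\ \partial_1\psi)$ lies in $\Hs^{j+1}$ and has $\curl z=\omega$ and $\int z_1=\mu$. Next take $p\in H^{j+2}$ with
\[
\dv(\nabla p/\br)=d-\dv(z/\br),\qquad\partial_2p|_{\partial\Omega}=0.
\]
This is possible because the right-hand side lies in $\underline H^j$. Then $w:=(z+\nabla p)/\br$ belongs to $\Hs^{j+1}$, and $\T_0w=(d,\omega,\mu)$.
\end{proof}

\begin{lem}[Diffeomorphisms]\label{diffeo}
Let $\eta\in\Hs^3$ and $|\nabla\eta|\leqslant1/2$. Then $\zeta=y+\eta$ is a $C^1$-diffeomorphism of $\mathbb{R}\times[0,h]$ and of each of its boundary lines. If also $\eta\in H^4$, then $\eta\in H^4_*$.
\end{lem}

\begin{proof}
Extend $\eta$ continuously to $\mathbb{R}^2$ so that it is independent of $y_2$ for $y_2\leqslant0$ and for $y_2\geqslant h$. The extension is $\frac12$-Lipschitz, so $\zeta$ is a bijection of $\mathbb{R}^2$ by the contraction principle. The function $\zeta_2$ is strictly increasing in $y_2$ and equals $y_2$ for $y_2\notin(0,h)$. Hence $\zeta$ maps the strip and each boundary line onto itself. As $\nabla\zeta$ is invertible, the inverse is as smooth as $\zeta$ on the strip. It is thus $C^1$, and it is $C^2$ when $\eta\in H^4$.
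\end{proof}

\end{document}
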